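\documentclass[12pt,leqno,oneside]{amsart}
\usepackage[T1]{fontenc}
\usepackage{lmodern}
\usepackage{amsmath,amsthm,amssymb}
\usepackage[width=6.4in,height=8.5in]{geometry}
\usepackage{hyperref}

\newtheorem{thm}{Theorem}[section]
\newtheorem{lem}[thm]{Lemma}
\newtheorem{cor}[thm]{Corollary}
\theoremstyle{definition}
\newtheorem{defn}[thm]{Definition}
\newtheorem{example}[thm]{Example}
\newtheorem{rem}[thm]{Remark}
\numberwithin{equation}{section}

\newcommand{\DD}{\mathbb D}
\newcommand{\TT}{\mathbb T}
\newcommand{\CC}{\mathbb C}
\newcommand{\veps}{\varepsilon}

\begin{document}

\title[Approximation Numbers via Harnack's Inequality]{Harnack's Inequality and the Approximation Numbers of Differences of Composition Operators}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We give short, elementary proofs of the lower and upper bounds of Bayart, Gilmore and \c{S}ahin for the approximation numbers of a difference of composition operators on $H^2(\DD)$. One consequence of Harnack's inequality takes the place of the Carleson embedding and interpolation theorems. For symbols which have quadratic contact with the circle and differ to order $\alpha>2$, the argument also removes the logarithms from both known estimates and gives the exact order $n^{2-\alpha}$.
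\end{abstract}

\maketitle
\tableofcontents

\section{Introduction}

Every holomorphic map $\varphi\colon\DD\to\DD$ induces a bounded operator $C_\varphi\colon f\mapsto f\circ\varphi$ on the Hardy space $H^2=H^2(\DD)$. Shapiro and Sundberg \cite{SS} asked which differences $C_\varphi-C_\psi$ are compact. The question was pursued in \cite{Bou,Moo,MT,NS,Sau}, among other places, and characterisations were found in \cite{CCKY,CCKP}. For recent work on essential norms, and on Schatten classes in the Bergman setting, see \cite{LS} and \cite{AY} respectively. Our subject is the following quantitative measure of compactness.

\begin{defn}
For a bounded operator $T$ on $H^2$ and $n\geq1$, the \emph{approximation number} $a_n(T)$ is the infimum of $\|T-R\|$ over all bounded operators $R$ of rank less than $n$.
\end{defn}

Bayart, Gilmore and \c{S}ahin \cite{BGS} proved a general lower bound and a general upper bound for $a_n(C_\varphi-C_\psi)$, and deduced two-sided estimates in two model situations. Below, $\lesssim$ denotes an inequality up to a constant factor, which may depend on the symbols, and $\asymp$ denotes two such inequalities.

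\begin{example}\label{ex:smooth}
Take $\alpha>2$, $\varphi(z)=(1+z)/2$ and $\psi(z)=\varphi(z)+c(1-z)^\alpha$, with $c\in\CC\setminus\{0\}$ small. The estimate of \cite{BGS}, which is proved there for a whole class of such pairs, is
\[
\frac1{n^{\alpha-2}\log n}\lesssim a_n(C_\varphi-C_\psi)\lesssim\Big(\frac{\log n}{n}\Big)^{\alpha-2}.
\]
We shall obtain $a_n(C_\varphi-C_\psi)\asymp n^{2-\alpha}$, under weaker hypotheses.
\end{example}

\begin{example}\label{ex:corner}
Take $\varphi(z)=1/(1+(1-z)^{1/2})$ and $\psi(z)=\varphi(z)+c\exp(-(1-z)^{-1/2})$, with $c>0$ small. The range of $\varphi$ has a corner at $1$, and there are $A_1,A_2>0$ with
\[
e^{-A_1n/\log n}\lesssim a_n(C_\varphi-C_\psi)\lesssim e^{-A_2n/\log n}\qquad(n\geq2).
\]
\end{example}

We reprove the two general bounds and both applications, according to the following table. The numbering of \cite{BGS} is that of the September 2025 preprint. Its sections on weighted operators and on the bidisc are not considered here.

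\begin{center}
\begin{tabular}{lll}
 & In \cite{BGS} & Here\\ \hline
General lower bound & Theorem 3.2 & Theorem \ref{thm:finite}\\
General upper bound & Theorem 4.2 & Theorem \ref{thm:upper}, Corollary \ref{cor:upper}\\
Smooth symbols, lower bound & Theorem 3.5 & Theorem \ref{thm:smoothlower} (no logarithm)\\
Smooth symbols, upper bound & Theorem 4.4 & Theorem \ref{thm:smoothupper} (no logarithm)\\
Symbols with a corner & Sections 3.3 and 4.3 & Sections \ref{sec:cornerlower} and \ref{sec:cornerupper}
\end{tabular}
\end{center}

The proofs in \cite{BGS} are the only earlier ones that we know. They rely on Carleson's embedding theorem for harmonic functions, the Shapiro--Shields interpolation theorem, an estimate of Carleson norms by separation constants, a local lemma of Saukko \cite{Sau}, and the Blaschke products which Queff\'elec and Seip \cite{QS} adapt to the boundary curve of a symbol. We use none of these. The function theory that we need consists of the Poisson formula, radial limits, and the inequalities of Harnack and Schwarz--Pick.

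The idea is as follows. Divide $(C_\varphi-C_\psi)f$ by the pseudohyperbolic distance between $\varphi$ and $\psi$. The squared modulus of the quotient has a harmonic majorant whose value at $0$ is $O(\|f\|^2)$. Integrating the majorant over the unit circle gives the general upper bound. In the other direction, the effect of an operator of rank less than $n$ is controlled by a sum of fewer than $n$ such majorants, and the mean value property supplies a point where this sum is harmless. Testing at that one point gives the lower bound for smooth symbols, with no interpolating sequence to construct and no separation constant to estimate.

Several ingredients have precedents. Lemma \ref{lem:majorant} is a global version of \cite[Lemma 5.1]{Sau}, combined with the classical proof of Littlewood's theorem by harmonic majorants; differences acting on Poisson integrals were studied in \cite{NS}. The case $R=0$ of Theorem \ref{thm:onepoint} is the usual reproducing kernel test (cf.\ \cite{Moo}), which has been applied along horocycles before (cf.\ \cite{Bou,HMW}). Comparing a dimension with an integral of kernels is in the spirit of Landau \cite{Lan}. Restriction to a subspace $BH^2$ is the method of \cite{LQRP,QS,BGS}. The product in Section \ref{sec:smoothupper} is a disc analogue of the one in Newman's M\"untz--Jackson theorem \cite{New}, and the product in Section \ref{sec:cornerupper} is of the kind used in \cite{LQRP}. Finally, Theorem \ref{thm:finite} and Section \ref{sec:cornerlower} keep the strategy of \cite{BGS,QS} and only shorten its execution.

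\subsection*{Organisation of the article}
The harmonic majorant is constructed in Section 2. Lower bounds occupy Section 3 and upper bounds Section 4. Each of these two sections begins with arbitrary symbols and then treats the two examples.

\section{Preliminaries}

Throughout, $\varphi$ and $\psi$ are distinct holomorphic self-maps of $\DD$, and
\[
T=C_\varphi-C_\psi,\qquad K=3(\|C_\varphi\|+\|C_\psi\|).
\]
We write $\sigma$ for normalised Lebesgue measure on the unit circle $\TT$. The reproducing kernel $k_a(z)=1/(1-\bar az)$ satisfies $\|k_a\|^2=1/(1-|a|^2)$.

\subsection{Pseudohyperbolic distance}
For $a,b\in\DD$, put $\tau_a(b)=(a-b)/(1-\bar ab)$ and $\rho(a,b)=|\tau_a(b)|$. Since $1-|a|\leq|1-\bar ab|\leq1-|a|^2+|a-b|$, we have
\begin{equation}\label{eq:rho}
\frac{|a-b|}{1-|a|^2+|a-b|}\leq\rho(a,b)\leq\frac{|a-b|}{1-|a|}.
\end{equation}
Our Blaschke products will have real zeros $1-x$, with $0<x\leq1$, and for their factors
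\begin{equation}\label{eq:factor}
|\tau_{1-x}(a)|^2=1-\frac{x(2-x)(1-|a|^2)}{|1-a+xa|^2}\leq\exp\Big(-\frac{x(1-|a|^2)}{(|1-a|+x)^2}\Big).
\end{equation}
We set
\[
w(z)=\rho(\varphi(z),\psi(z)).
\]
Values on $\TT$ are radial limits, and suprema over subsets of $\TT$ are essential suprema. The function $w$ has radial limits almost everywhere, because $\varphi\neq\psi$ almost everywhere on $\TT$.

\subsection{A harmonic majorant}
Harnack's inequality for a positive harmonic function $h$ on $\DD$ can be written as
\begin{equation}\label{eq:harnack}
|h(a)-h(b)|\leq\rho(a,b)\,\big(h(a)+h(b)\big).
\end{equation}
Indeed, for $b=0$ this is a rearrangement of $\frac{1-|a|}{1+|a|}\leq\frac{h(a)}{h(0)}\leq\frac{1+|a|}{1-|a|}$, and the general case follows on replacing $h$ by $h\circ\tau_b$.

\begin{lem}\label{lem:majorant}
For every $f\in H^2$ there is a harmonic function $U_f\geq0$ on $\DD$ such that
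\[
|f\circ\psi|^2\leq U_f,\qquad|Tf|^2\leq w^2U_f,\qquad U_f(0)\leq K^2\|f\|^2.
\]
\end{lem}

\begin{proof}
Let $P_a(\zeta)=(1-|a|^2)/|\zeta-a|^2$ be the Poisson kernel, and define
\[
u(a)=\int_\TT|f|^2P_a\,d\sigma,\qquad U_f=2(u\circ\varphi+u\circ\psi).
\]
As $f(a)=\int fP_a\,d\sigma$, the Cauchy--Schwarz inequality gives $|f|^2\leq u$, hence the first assertion. For the second, apply \eqref{eq:harnack} to $a\mapsto P_a(\zeta)$ to get
\[
|f(a)-f(b)|^2\leq\rho(a,b)^2\Big(\int_\TT|f|\,(P_a+P_b)\,d\sigma\Big)^2\leq2\rho(a,b)^2\big(u(a)+u(b)\big).
\]
Lastly, $P_a\leq4\|k_a\|^2$ and $k_{\varphi(0)}=C_\varphi^*1$. Thus $u(\varphi(0))\leq4\|C_\varphi\|^2\|f\|^2$, and likewise for $\psi$.
\end{proof}

\subsection{Two self-maps with a corner}
This subsection concerns only Example \ref{ex:corner}, in which we allow any $0<c\leq1/20$. For $z\in\overline\DD\setminus\{1\}$ put $s=(1-z)^{1/2}$, so that $\varphi=1/(1+s)$ and $\psi=\varphi+ce^{-1/s}$. From $|s|\leq\sqrt2$ and $|\arg s|\leq\pi/4$ we get
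\[
1-|\varphi|^2=\frac{2\operatorname{Re}s+|s|^2}{|1+s|^2}\geq\frac{|s|}5,\qquad|1-\varphi|\leq|s|,\qquad e^{-1/|s|}\leq|e^{-1/s}|\leq e^{-1/(\sqrt2|s|)}\leq|s|.
\]
Therefore
\begin{equation}\label{eq:corner1}
1-|a|\geq|s|/20\quad\text{and}\quad|1-a|\leq2|s|\qquad\text{for }a\in\{\varphi(z),\psi(z)\}.
\end{equation}
In particular, both maps send $\DD$ into $\DD$. The bound $w\geq|\varphi-\psi|/2$ and \eqref{eq:rho} give
\begin{equation}\label{eq:corner2}
e^{-1/|s|}\lesssim w(z)\lesssim e^{-1/(2|s|)}.
\end{equation}

\section{Lower Bounds for the Approximation Numbers}

\subsection{Two general results}
The first result tests $T-R$ at a single point. It is the only one needed for smooth symbols.

\begin{thm}\label{thm:onepoint}
If $R$ has rank less than $n$, then there is a harmonic function $V\geq0$ on $\DD$, with $V(0)\leq K^2n$, such that
\[
\|T-R\|^2\geq w(z)^2\Big(\frac{1-|z|^2}{1-|\varphi(z)|^2}-(1-|z|^2)V(z)\Big)\qquad(z\in\DD).
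\]
\end{thm}

\begin{proof}
Let $(e_i)$ be an orthonormal basis of $(\ker R)^\perp$. It has fewer than $n$ elements, so $V=\sum_iU_{e_i}$ satisfies $V(0)\leq K^2n$. Fix $z\in\DD$. The unit vector $f=\tau_{\psi(z)}\,k_{\varphi(z)}/\|k_{\varphi(z)}\|$ vanishes at $\psi(z)$, whence
\begin{equation}\label{eq:test}
|Tf(z)|^2=\frac{w(z)^2}{1-|\varphi(z)|^2}.
\end{equation}
Write $f=g+\sum_i\lambda_ie_i$ with $Rg=0$. Then $\|g\|^2+\sum_i|\lambda_i|^2=1$ and $|Tg(z)|\leq\|T-R\|\,\|g\|\,\|k_z\|$. By the Cauchy--Schwarz inequality and Lemma \ref{lem:majorant},
\[
|Tf(z)|^2\leq\|T-R\|^2\|k_z\|^2+\sum_i|Te_i(z)|^2\leq\frac{\|T-R\|^2}{1-|z|^2}+w(z)^2V(z).
\]
Comparison with \eqref{eq:test} finishes the proof.
\end{proof}

The second result is \cite[Theorem 3.2]{BGS}. For a finite set $X\subset\DD$ and $v\colon X\to\CC$, put $\|v\|_X^2=\sum_{x\in X}(1-|x|^2)|v(x)|^2$. Let $N(X)$ be the least constant such that $\|g\|_X^2\leq N(X)\|g\|^2$ for all $g\in H^2$. Let $M(X)$ be the least constant such that every $v$ extends to some $f\in H^2$ with $\|f\|\leq M(X)\|v\|_X$. Thus $M(X)$ is the constant of interpolation, and $N(X)$ is the Carleson norm $\|\nu_X\|_{\mathcal C}$, normalised as it is used in \cite[(2.1)]{BGS}.

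\begin{thm}\label{thm:finite}
If $Z=\{z_1,\dots,z_n\}\subset\DD$ and the set $W=\varphi(Z)\cup\psi(Z)$ has $2n$ elements, then
\[
a_n(T)\geq M(W)^{-1}N(Z)^{-1/2}\min_{j}\Big(\frac{1-|z_j|^2}{1-|\varphi(z_j)|^2}+\frac{1-|z_j|^2}{1-|\psi(z_j)|^2}\Big)^{1/2}.
\]
\end{thm}

\begin{proof}
Put $q_j=\|k_{\varphi(z_j)}\|^2+\|k_{\psi(z_j)}\|^2$. For $\lambda\in\CC^n$, let $f_\lambda$ be the function of least norm which equals $\lambda_j\|k_{\varphi(z_j)}\|^2$ at $\varphi(z_j)$ and $-\lambda_j\|k_{\psi(z_j)}\|^2$ at $\psi(z_j)$, for every $j$. It depends linearly on $\lambda$, and $Tf_\lambda(z_j)=\lambda_jq_j$. If $R$ has rank less than $n$, then $Rf_\lambda=0$ for some $\lambda\neq0$, and
\[
\sum_j(1-|z_j|^2)q_j^2|\lambda_j|^2\leq N(Z)\|Tf_\lambda\|^2\leq N(Z)\|T-R\|^2M(W)^2\sum_jq_j|\lambda_j|^2.
\]
Hence $\min_j(1-|z_j|^2)q_j\leq N(Z)M(W)^2\|T-R\|^2$.
\end{proof}

\subsection{Application to smooth symbols}
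The hypotheses of \cite[Theorem 3.5]{BGS} imply those below. That theorem also asks for a second-order Taylor expansion of $\varphi$ and for $\varphi-\psi=o(|z-1|^2)$.

\begin{thm}\label{thm:smoothlower}
Let $\alpha>2$ and $\mu\in\CC$. Suppose that, as $z\to1$ in $\DD$,
\[
\varphi(z)=1+\mu(z-1)+O(|z-1|^2)\qquad\text{and}\qquad|\varphi(z)-\psi(z)|\gtrsim|z-1|^\alpha.
\]
Then $a_n(T)\gtrsim n^{2-\alpha}$.
\end{thm}

\begin{proof}
We work on the circle $z_t=(1+e^{it})/2$, where $1-|z_t|^2=|z_t-1|^2=\sin^2(t/2)$. The expansion of $\varphi$ gives $1-|\varphi(z_t)|^2=t\operatorname{Im}\mu+O(t^2)$. This is positive for both signs of $t$, so it is $O(t^2)$. In view of \eqref{eq:rho}, there are $\gamma,t_0\in(0,1)$ such that
\[
\frac{1-|z_t|^2}{1-|\varphi(z_t)|^2}\geq2\gamma\qquad\text{and}\qquad w(z_t)\geq\gamma t^{\alpha-2}\qquad(0<t\leq t_0).
\]
Let $R$ have rank less than $n$, and take $V$ from Theorem \ref{thm:onepoint}. The mean value property on the circles $|z-1/2|=r<1/2$, followed by Fatou's lemma and Harnack's inequality, gives
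\[
\int_0^{2\pi}V(z_t)\,dt\leq2\pi V(1/2)\leq6\pi V(0)\leq6\pi K^2n.
\]
Put $\veps=\min\{t_0/2,\gamma/(6\pi K^2)\}$. Some $t\in[\veps/n,2\veps/n]$ then satisfies $V(z_t)\leq6\pi K^2n^2/\veps$. For this $t$ we have $1-|z_t|^2\leq\veps^2/n^2$, and so $(1-|z_t|^2)V(z_t)\leq\gamma$. Theorem \ref{thm:onepoint} now yields
\[
\|T-R\|^2\geq\gamma\,w(z_t)^2\geq\gamma^3(\veps/n)^{2(\alpha-2)}.\qedhere
\]
\end{proof}

\subsection{Application to symbols with a corner}\label{sec:cornerlower}
Powers of $n$ are negligible in Example \ref{ex:corner}, so crude bounds for the constants in Theorem \ref{thm:finite} suffice. Clearly $N(Z)\leq n$. For $x\in W$ put $B_x=\prod_{y\in W\setminus\{x\}}\tau_y$, and let $\delta(W)=\min_x|B_x(x)|$. The Lagrange interpolant $\sum_xv(x)(1-|x|^2)k_xB_x/B_x(x)$ has norm at most $\sqrt{2n}\,\|v\|_W/\delta(W)$, by the triangle and Cauchy--Schwarz inequalities. Thus $M(W)\leq\sqrt{2n}/\delta(W)$, and
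\begin{equation}\label{eq:crude}
a_n(T)\geq\frac{\delta(W)}n\,\min_j(1-|z_j|^2)^{1/2}.
\end{equation}

Now let $\varphi,\psi$ be as in Example \ref{ex:corner}. As $a_n(T)$ is non-increasing, we may assume that $n$ is large. For $1\leq j\leq n$ set
\[
h=\frac{\log n}{8n},\qquad t_j=(n+j)h,\qquad s_j=\frac2{e^{2t_j}-1},\qquad z_j=1-s_j^2.
\]
Then $\varphi(z_j)=\tanh t_j$ and $n^{1/4}/3\leq1/s_j\leq\sqrt n$. Hence $1-z_j^2\geq1/n$, and \eqref{eq:corner2} gives
\[
e^{-\sqrt n}\lesssim w(z_j)\leq\tanh(h/2).
\]
Since $\rho(\tanh t,\tanh t')=\tanh|t-t'|$, it follows that $\psi(z_j)=\tanh t_j'$ with $t_j<t_j'\leq t_j+h/2$. So $W$ has $2n$ points, and two of them with indices $j\neq k$ are at pseudohyperbolic distance at least $\tanh(|j-k|h/2)$. For fixed $j$, each value of $|j-k|$ accounts for at most four points. Consequently
\[
\delta(W)\gtrsim e^{-\sqrt n}\prod_{m\geq1}\tanh^4(mh/2)\geq\exp\Big(-\sqrt n-\frac8h\int_0^\infty\log\coth x\,dx\Big).
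\]
The integral is finite and $1/h=8n/\log n$, so \eqref{eq:crude} gives the lower bound of Example \ref{ex:corner}.\qed

\section{Upper Bounds for the Approximation Numbers}

\subsection{A general result}

\begin{thm}\label{thm:upper}
For every Blaschke product $B$ of degree $d$,
\[
a_{d+1}(T)\leq K\sup_\TT m_B,\qquad\text{where}\quad m_B=w\,|B\circ\varphi|+|B\circ\varphi-B\circ\psi|.
\]
\end{thm}

\begin{proof}
For $f\in H^2$ we have
\[
T(Bf)=(B\circ\varphi)\,Tf+(B\circ\varphi-B\circ\psi)\,(f\circ\psi),
\]
so $|T(Bf)|^2\leq m_B^2U_f$ on $\DD$ by Lemma \ref{lem:majorant}. The non-negative harmonic function $U_f$ has finite radial limits almost everywhere, and $\int_\TT U_f\,d\sigma\leq U_f(0)$ by Fatou's lemma. Hence
\[
\|T(Bf)\|\leq K\|f\|\sup_\TT m_B=K\|Bf\|\sup_\TT m_B.
\]
It remains to take $R=TQ$, where $Q$ is the orthogonal projection onto the $d$-dimensional space $(BH^2)^\perp$.
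\end{proof}

The first inequality below is \cite[Theorem 4.2]{BGS}, with an explicit constant. The second, in which $w$ and $B$ are multiplied together, is what removes the logarithm.

\begin{cor}\label{cor:upper}
Let $B$ be a Blaschke product of degree $d$ and let $0<r<1$. With all suprema taken over subsets of $\TT$,
\begin{align}
a_{d+1}(T)&\leq3K\Big(\sup_{|\varphi|\leq r}|B\circ\varphi|+\sup_{|\psi|\leq r}|B\circ\psi|+\sup_{|\varphi|>r}w+\sup_{|\psi|>r}w\Big),\label{eq:sum}\\
a_{2d+1}(T)&\leq3K\sup_\TT\,w\,\big(|B\circ\varphi|+|B\circ\psi|\big).\label{eq:product}
\end{align}
\end{cor}

\begin{proof}
The Schwarz--Pick lemma gives $|B\circ\varphi-B\circ\psi|\leq2w$. For \eqref{eq:sum}, use $m_B\leq2|B\circ\varphi|+|B\circ\psi|$ where both $|\varphi|$ and $|\psi|$ are at most $r$, and $m_B\leq3w$ elsewhere. For \eqref{eq:product}, apply the theorem to $B^2$; factoring the difference of squares gives $m_{B^2}\leq3w(|B\circ\varphi|+|B\circ\psi|)$.
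\end{proof}

\begin{rem}
In \cite{BGS} all four sets in \eqref{eq:sum} are printed with strict inequalities. This makes no difference if the level sets $\{|\varphi|=r\}$ and $\{|\psi|=r\}$ are null. In general they must be included on one side, as $\varphi(z)=rz=-\psi(z)$ shows. The proof above allows either side.
\end{rem}

\subsection{Application to smooth symbols}\label{sec:smoothupper}
In \cite[Theorem 4.4]{BGS} the symbols are $C^1$ on $\TT$ and fix $1$, which implies the first condition below. The other two conditions are among the hypotheses of that theorem.

\begin{thm}\label{thm:smoothupper}
Let $\alpha>2$. Suppose that, for almost every $t\in[-\pi,\pi]$ and for both $a=\varphi(e^{it})$ and $a=\psi(e^{it})$,
\[
|1-a|\lesssim|t|,\qquad1-|a|^2\gtrsim t^2,\qquad|\varphi(e^{it})-\psi(e^{it})|\lesssim|t|^\alpha.
\]
Then $a_n(T)\lesssim n^{2-\alpha}$.
\end{thm}

\begin{proof}
Put $\beta=\alpha-2$, and let $a$ be either of the two boundary values. By \eqref{eq:rho}, $w(e^{it})\lesssim|t|^\beta$. By \eqref{eq:factor}, there is a constant $\gamma>0$ such that $|\tau_{1-1/k}(a)|\leq e^{-\gamma/k}$ for all integers $k\geq1/|t|$. Fix an integer $p\geq\beta/\gamma$ and take
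\[
B=\prod_{k=1}^n(\tau_{1-1/k})^p.
\]
If $|t|\geq1/n$, then, because $\lceil1/|t|\rceil\leq5/|t|$,
\[
|B(a)|\leq\exp\Big(-\beta\sum_{1/|t|\leq k\leq n}\frac1k\Big)\leq\Big(\frac5{n|t|}\Big)^\beta.
\]
The resulting bound is trivially true for $|t|<1/n$ as well. So $w(e^{it})|B(a)|\lesssim n^{-\beta}$ almost everywhere, and \eqref{eq:product} gives $a_{2pn+1}(T)\lesssim n^{-\beta}$. This suffices, since $p$ is fixed and the approximation numbers are non-increasing.
\end{proof}

\begin{cor}\label{cor:sharp}
Under the hypotheses of Theorems \ref{thm:smoothlower} and \ref{thm:smoothupper},
\[
a_n(C_\varphi-C_\psi)\asymp n^{2-\alpha}.
\]
\end{cor}

This covers Example \ref{ex:smooth} for every $c\neq0$ such that $|\psi|<1$ on $\TT\setminus\{1\}$. Indeed, $1-|\varphi(z)|^2=|1-z|^2/4$ on $\TT$. The bound $1-|\psi(e^{it})|^2\gtrsim t^2$ then holds near $0$ because $\alpha>2$, and elsewhere by compactness. The remaining hypotheses are immediate. In particular, any $c$ with $0<|c|<2^{-\alpha-1}$ is admissible.

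\begin{rem}
Corollary 4.5 of \cite{BGS} combines Theorems 3.5 and 4.4 of that paper, but does not repeat the contact condition $1-|a|^2\gtrsim t^2$ of the latter. The condition has to be retained. The polynomials $\varphi(z)=z^2-(1-z)^4/32$ and $\psi(z)=z^2-(1-z)^4/16$ have moduli $1-|1-z|^4/32$ and $1-|1-z|^4/16$ on $\TT$, and they satisfy the other hypotheses with $\alpha=4$. At $z=(1-t^4)e^{it}$, with $t\to0$, we have $1-|\varphi(z)|^2\lesssim t^4$, and so $w(z)\gtrsim1$ by \eqref{eq:rho}. Then \eqref{eq:test} gives $\|T^*k_z\|\gtrsim\|k_z\|$, and $T$ is not compact.
\end{rem}

\subsection{Application to symbols with a corner}\label{sec:cornerupper}
Let $\varphi,\psi$ be as in Example \ref{ex:corner}. For $n\geq2$ put $m=\lceil\log_2n\rceil$, $p=\lceil n/m\rceil$ and
\[
B=\prod_{k=0}^m(\tau_{1-2^{-k}})^p,
\]
a product of degree at most $4n$. Let $z\in\TT\setminus\{1\}$, $s=(1-z)^{1/2}$ and $a\in\{\varphi(z),\psi(z)\}$. If $|s|<1/n$, then $w(z)\lesssim e^{-n/2}$ by \eqref{eq:corner2}. Otherwise $|s|/2\leq2^{-k}\leq|s|$ for some $0\leq k\leq m$. For this $k$, \eqref{eq:factor} and \eqref{eq:corner1} give $|\tau_{1-2^{-k}}(a)|^2\leq e^{-1/360}$, so that $|B(a)|\leq e^{-p/720}$. By \eqref{eq:product},
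\[
a_{8n+1}(T)\lesssim e^{-n/2}+e^{-p/720}.
\]
As $p\gtrsim n/\log n$, the upper bound of Example \ref{ex:corner} follows.\qed

\end{document}
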